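\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\tx}{\tilde x}

\begin{document}
\begin{frontmatter}
\title{Global B\"acklund transformation of the Geng-Xue system and stability of multi-kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the B\"acklund transformation of the Geng-Xue system acts globally on the solutions with positive momenta and finite energy. The $N$-B\"acklund transformation of an arbitrary seed is written in closed determinant form, and a sign rule makes it free of singularities for every $N$. Conversely, the eigenvalues of any such solution can be removed in exactly one way. As applications, we obtain a sharp bound for the eigenvalues in terms of the energy, and we prove that the multi-kink solutions are orbitally and asymptotically stable.
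\end{abstract}
\end{frontmatter}

\section{Introduction}

The Camassa-Holm (CH) equation \cite{CH}
\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
is the prototype of a family of integrable equations that have peakons on a zero background and smooth solitons on a nonzero one. A two-component member of this family is the Geng-Xue (GX) system \cite{GX}
\begin{equation}\label{gx}
\begin{aligned}
&m_t+3u_xvm+uvm_x=0,&\qquad&m=u-u_{xx},\\
&n_t+3v_xun+uvn_x=0,&&n=v-v_{xx}.
\end{aligned}
\end{equation}
It contains the Degasperis-Procesi equation ($v=1$) and the Novikov equation ($v=u$). A reciprocal transformation links it to the Boussinesq hierarchy \cite{LiNiu}, and its peakons were found by an inverse spectral method \cite{LS}. For decaying momenta of fixed sign its solutions are global \cite{LHW,LY}.

B\"acklund transformations (BTs) of CH type equations move the spatial variable along with the fields \cite{RS,MW,Mao}. The new solution is therefore parametric, and it may be singular or multivalued. For the GX system, Li and Liu \cite{LiLiu} expressed multi-kinks through Wronskians, starting from a constant seed. Wu and Li \cite{WuLi} then found a BT for an arbitrary seed and iterated it. Their $N$-BT gives the new spatial variable by determinants, while the new fields are computed recursively from those of order $N-1$ and their derivatives. Both constructions are local, and smoothness is examined only for $N\le2$ and a constant seed. Stability is known for the smooth multi-solitons of the CH equation (see \cite{CLLW}) and for the smooth solitary wave of the Novikov equation \cite{EJL,DL}. We know of no such result for the GX kinks.

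Here we make the $N$-BT global. The seed is any solution with positive momenta and finite energy, with no assumption of smallness or of a decay rate. We obtain:
\begin{itemize}
\item closed formulas for both new fields, and a choice of wave functions for which they have no singularity at any $(x,t)$, for every $N$ (Theorem \ref{NBT});
\item a converse: every finite-energy solution is, in a unique way, the $N$-BT of a seed without eigenvalues in a prescribed interval (Theorem \ref{onto});
\item a sharp trace inequality whose optimizers are the multi-kinks (Corollary \ref{trace});
\item orbital and asymptotic stability of all these multi-kinks, including those with equal speeds (Theorem \ref{stab}).
\end{itemize}

Several ideas are borrowed. Adding and removing ground states is classical for Schr\"odinger operators \cite{Crum,DT}, and gives sharp Lieb-Thirring inequalities there \cite{BL}. Our energy identity is a dressing chain computation \cite{VS}, in the Miura variables of the Boussinesq operator in \cite{LiNiu,WuLi}. The use of both Lax pairs, for $(m,n)$ and $(n,m)$, comes from \cite{LS}. Transferring stability by a BT follows \cite{MP,KT}, and the monotonicity argument follows \cite{MM}. The main new step is Lemma \ref{cone}, which classifies the positive wave functions of the third order, non-self-adjoint GX spectral problem.

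Section 2 treats one BT and its inverse. Section 3 contains the $N$-BT and its converse, and section 4 applies them to multi-kinks. Two auxiliary results are proved in the appendix.

\section{B\"acklund transformation of the Geng-Xue system}

\subsection{Solutions of finite energy}

For positive $m,n$ put
\[
q=(mn)^{1/3},\qquad \mu=m_x/m,\qquad \nu=n_x/n,\qquad f=|\ln q|+|\mu|+|\nu|,
\]
\begin{equation}\label{eps}
\varepsilon=\frac{(q-1)^2}{q}+\frac{\mu^2-\mu\nu+\nu^2}{9q}
=\frac{(q-1)^2}{q}+\frac{q_x^2}{4q^3}+\frac{(\mu-\nu)^2}{12q}.
\end{equation}
A \emph{state} is a pair $S=(m,n)$ of positive functions in $H^1_{loc}(\R)$ with finite energy $E(S)=\int\varepsilon\,dx$. We write $S^*=(n,m)$. Other nonzero values of $mn$ at infinity, and other fixed signs of $m,n$, reduce to this case by rescaling $u,v,t$.

Below, $\|\cdot\|$ is the $L^2(\R)$ norm. The positive constants $K,\kappa$ depend only on an upper bound for $E$ and, locally uniformly, on the spectral parameters. Since $\varepsilon\ge|(q^{-1}+\ln q)_x|$, we have $\kappa\le q\le K$ and $q(\pm\infty)=1$. Hence $\kappa E\le\|f\|^2\le KE$, and
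\[
m(x)/m(x'),\ \ n(x)/n(x')\ \le\ \exp(K|x-x'|^{1/2}).
\]
Let $G=\frac12e^{-|x|}$, $u=G*m$ and $v=G*n$. The ratios
\[
\alpha=u/m,\qquad\alpha_1=u_x/m,\qquad\beta=v/n,\qquad\beta_1=v_x/n
\]
are bounded, and $\alpha,\beta\ge\kappa$. From $\alpha_x=\alpha_1-\mu\alpha$ and $\alpha_{1,x}=\alpha-1-\mu\alpha_1$ we get
\begin{equation}\label{al}
\alpha-1=G_x*(\mu\alpha)+G*(\mu\alpha_1),\qquad
\alpha_1=G*(\mu\alpha)+G_x*(\mu\alpha_1),
\end{equation}
and likewise for $\beta,\beta_1,\nu$. Thus $\alpha-1,\alpha_1,\beta-1,\beta_1$ are $O(\|f\|)$ in $H^1$.

A \emph{finite-energy solution} is a continuous $H^1_{loc}$ solution of \eqref{gx}, with $u=G*m$ and $v=G*n$, whose values $S(t)$ are states of locally bounded energy.

\begin{prop}\label{flow}
Every state is the initial value of a unique finite-energy solution, defined for all $t\in\R$. Its energy is constant, and
\begin{equation}\label{flux}
\varepsilon_t+(uv\varepsilon+1-J)_x=0,\qquad
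J=q^2(\alpha\beta+\alpha_1\beta_1+\alpha+\beta)-2q^3\alpha\beta .
\end{equation}
\end{prop}

The proof is in the appendix.

\subsection{Regular wave functions and the transformation}

In the Lax pair of \cite{GX}, written as in \cite{WuLi}, set $\varphi=\psi_3$, $g=-\lambda\psi_2$ and $z=\lambda^2$. We take $z$ real, of either sign. With $\partial_\tau=\partial_t+uv\partial_x$ the pair becomes
\begin{align}
&\varphi-\varphi_{xx}=mg,\qquad g_x=-zn\varphi,\label{lx}\\
&\varphi_\tau=uv_x\varphi-\frac{ug}{z},\qquad
g_\tau=v_x\varphi-v\varphi_x+\Big(u_xv-uv_x-\frac1z\Big)g.\label{lt}
\end{align}
We call its solutions wave functions and often denote them by $\varphi$ alone. For a single state only \eqref{lx} is meant. Put $V=(\varphi,\varphi_x,mg)$. By \eqref{lt}, $V_\tau$ is a bounded matrix times $V$, so the exponential growth rates of $V$ at $\pm\infty$ do not depend on $t$.

A wave function at $z\neq0$ is \emph{regular} if $\varphi>0$ and $g>0$ on $\R$. Then $a=\varphi_x/\varphi$ and $h=g/\varphi$ solve
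\begin{equation}\label{ric}
-a_x=a^2-1+mh,\qquad -h_x=zn+ah .
\end{equation}
We also call $(a,h)$ regular, and write $H=mh$.

\begin{lem}\label{apriori}
A regular wave function satisfies $|a|\le1-\kappa$ and $\kappa\le H\le K$. If it is regular at one time, it is regular at all times.
\end{lem}

\noindent{\bf Proof:} The reflection $(x,z,a)\to(-x,-z,-a)$ preserves \eqref{ric}, so let $z>0$. If $a\ge1$ somewhere, then $-a_x>a^2-1$ makes $a$ blow up to the left. If $a\le-1$ somewhere, it blows up to the right. Hence $|a|<1$, and $\varphi,m,n$ vary by bounded factors on unit intervals.

Now $g$ decreases and $g(x)\ge z\int_x^{x+1}n\varphi$, so $H\ge\kappa$. By \eqref{ric}, $\int_{x-1}^xH\le3$, and the monotonicity of $g$ gives $H\le K$. Integrating $(e^{\mp x}(\varphi\pm\varphi_x))_x=\mp e^{\mp x}mg$ between $x$ and $x\pm1$ gives $\varphi\pm\varphi_x\ge\kappa\varphi$.

By these bounds and $|V_\tau|\le K|V|$, regularity persists for a time that depends only on $E$ and $z$. It therefore persists forever. \hfill$\square$

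\medskip
For regular $(a,h)$ put $c=\sqrt{1-a^2}$ and define
\begin{equation}\label{bt}
\begin{aligned}
&\tx=x-\frac12\ln\frac{1+a}{1-a},\qquad
\tilde u=\frac{u_x-au}{zc},\qquad
\tilde v=\frac{z(av-v_x)+h}{c},\\
&\tilde t=t,\qquad \tilde m=\frac{nc^3}{mh^3},\qquad \tilde n=\frac{c^3}{m}.
\end{aligned}
\end{equation}
This is the BT of \cite{WuLi}, followed by the scaling $(u,v)\to(-u/z,-zv)$, which keeps the momenta positive. For a wave function $(\varphi,g)$ at $\zeta$ define
\begin{equation}\label{dt}
\tilde\varphi=\frac{\varphi_x-a\varphi}{c},\qquad \tilde g=zg-\zeta h\varphi .
\end{equation}

\begin{prop}\label{local}
Let $(a,h)$ be regular at $z$ for a finite-energy solution $S$. Then $x\mapsto\tx$ is an increasing diffeomorphism of $\R$, $\tx-x$ is bounded, and $\tilde S=(\tilde m,\tilde n)$ is a finite-energy solution with velocities $\tilde u,\tilde v$. Moreover:
\begin{enumerate}
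\item[(i)] \eqref{dt} is a wave function of $\tilde S$ at $\zeta$. The matrix of $V\mapsto\tilde V$ is bounded, and has a bounded inverse if $\zeta\ne z$.
\item[(ii)] The limits $a(\pm\infty)$ exist and are roots of $\gamma^3-\gamma=z$, and $H(\pm\infty)=1-a(\pm\infty)^2$. With $\Phi(\gamma)=\ln\frac{1+\gamma}{1-\gamma}-3\gamma$,
\[
E(\tilde S)=E(S)+\Phi(a(+\infty))-\Phi(a(-\infty)).
\]
\item[(iii)] The pair $(-a,c/h)$ is regular at $-z$ for $\tilde S^*$. Its BT returns $S^*$, and the same rule applied to it returns $(a,h)$.
\end{enumerate}
\end{prop}

\noindent{\bf Proof:} From \eqref{ric} and \eqref{bt},
\begin{equation}\label{ratios}
\tx_x=\frac{H}{c^2}=\frac q{\tilde q},\qquad \frac{\tilde m}{m}=\frac{q^3c^3}{H^3}.
\end{equation}
The claims on $\tx$ follow from Lemma \ref{apriori}. Differentiating with $\partial_{\tx}=c^2H^{-1}\partial_x$ gives
\begin{equation}\label{der}
\tilde\varphi_{\tx}=\frac{\varphi-a\varphi_x}{c}-\frac{cg}{h},\qquad
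\tilde v_{\tx}=-a\tilde v-zcv,
\end{equation}
and then
\[
\tilde\varphi-\tilde\varphi_{\tx\tx}=\tilde m\tilde g,\qquad
\tilde g_{\tx}=-\zeta\tilde n\tilde\varphi,\qquad
\tilde v-\tilde v_{\tx\tx}=\tilde n .
\]
The choice $(\varphi,g,\zeta)=(u,1,0)$ gives $\tilde u-\tilde u_{\tx\tx}=\tilde m$. The determinant of $V\mapsto\tilde V$ is $(\zeta-z)\tilde m/m$.

Differentiating \eqref{lt} gives $(\varphi_x)_\tau=(uv+u_xv_x)\varphi-u_xv\varphi_x-u_xg/z$. It follows that $a_\tau=c^2(uv-\tilde u\tilde v)$. Therefore $\tx_\tau=\tilde u\tilde v$ and
\[
(\ln\tilde n)_\tau=3u_xv-3a(uv-\tilde u\tilde v)=-3\tilde u\tilde v_{\tx}.
\]
Since $\tilde q\,d\tx=q\,dx$ at fixed $t$, we also have $(\ln\tilde q)_\tau=-(\tilde u\tilde v)_{\tx}$. Thus \eqref{gx} holds. In the same way
\[
(\varphi_x-a\varphi)_\tau=-u_xv(\varphi_x-a\varphi)-c\tilde u\tilde g/\zeta .
\]
This is the first equation of \eqref{lt} for $\tilde\varphi$, and the second follows by compatibility. So (i) holds, and (iii) is checked by substitution in \eqref{ric} and \eqref{bt}.

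For the energy let $'=q^{-1}\partial_x=\tilde q^{-1}\partial_{\tx}$, take indices modulo 3, and define
\[
w_0+w_1+w_2=0,\qquad w_1-w_0=\frac2q-(\ln q)',\qquad w_2=\frac{\mu-\nu}{3q},
\]
\[
r_0=\frac{1+a}q,\qquad r_1=-\frac{H}{q(1+a)},\qquad r_2=-\frac{zq^2}H .
\]
Then \eqref{eps} says that
\[
\varepsilon/q=\tfrac12\textstyle\sum w_k^2+w_0-w_1+1-(q^{-1}+\ln q)',
\]
while \eqref{bt} and \eqref{ric} say that
\[
\tilde w_k=w_k+(\ln|r_k|)'=w_{k+1}+r_{k+1}-r_k .
\]
Multiplying the second equality by $r_k$ and summing, we find
\[
\textstyle\sum r_k'=-\sum w_{k+1}(r_{k+1}-r_k)-\frac12\sum(r_{k+1}-r_k)^2=\frac12\sum(w_k^2-\tilde w_k^2).
\]
Hence $\tilde\varepsilon\,d\tx-\varepsilon\,dx=d\Psi$ at fixed $t$, where
\[
\Psi=\ln|r_0/r_1|-\textstyle\sum r_k+(q^{-1}+\ln q)-(\tilde q^{-1}+\ln\tilde q).
\]
As $\Psi$ is bounded, $\tilde S$ has finite energy. Since $\tilde u/\tilde m$ and $\tilde v/\tilde n$ are bounded, $\tilde u=G*\tilde m$ and $\tilde v=G*\tilde n$.

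Now $(\ln|r_k|)'=\tilde w_k-w_k\in L^2$, so the oscillation of $(a,H)$ on $[x,x+1]$ tends to zero as $|x|\to\infty$. Integrate
\begin{equation}\label{aH}
a_x=1-a^2-H,\qquad H_x=(\mu-a)H-zq^3
\end{equation}
over these intervals. We see that every limit point is $(\gamma,1-\gamma^2)$ with $\gamma^3-\gamma=z$. There are finitely many such points, so the limits exist. At such a point $\Psi=\Phi(\gamma)$, which proves (ii). \hfill$\square$

\subsection{Adding and removing a kink}

The cubic $\gamma^3-\gamma=z$ has a root in $(-1,1)$ only if $|z|\le z_c=2/(3\sqrt3)$. For $0<|z|<z_c$ it has two such roots $\gamma^-<\gamma^+$, of sign opposite to $z$. They are separated by $\gamma_0=-{\rm sgn}(z)/\sqrt3$, and the interval $[\gamma^-,\gamma^+]$ shrinks as $|z|$ grows. The third root $\gamma^*$ satisfies $1<|\gamma^*|<2/\sqrt3$. Put
\[
e(z)=\Phi(\gamma^+)-\Phi(\gamma^-).
\]
This function is even, tends to $0$ at $z_c$, and has derivative $(1-(\gamma^+)^2)^{-1}-(1-(\gamma^-)^2)^{-1}$. So it is positive and decreasing in $|z|$.

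The \emph{type} of a regular wave function is $(a(-\infty),a(+\infty))$. We call $z$, $0<|z|<z_c$, an \emph{eigenvalue} of $S$ if $e^{-\gamma_0x}V$ is bounded for some nonzero wave function. Types and eigenvalues do not depend on $t$.

\begin{lem}\label{cone}
Every state has thresholds $-z_c\le z_-<0<z_+\le z_c$ such that a regular wave function exists at $z\ne0$ if and only if $z_-\le z\le z_+$.
\begin{enumerate}
\item[(i)] If $z_-<z<z_+$, there are regular $\varphi^-$ and $\varphi^+$ of types $(\gamma^-,\gamma^-)$ and $(\gamma^+,\gamma^+)$, and the regular wave functions are their nonzero nonnegative combinations. Up to a factor, $\varphi^\pm$ is the only wave function with $\ln|V|=\gamma^\pm x+o(x)$ at both ends. The number $z$ is not an eigenvalue.
\item[(ii)] If $z=z_\pm$ and $|z|<z_c$, the regular wave function is unique up to a factor and has type $(\gamma^+,\gamma^-)$. In particular $z$ is an eigenvalue.
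\item[(iii)] $z_\pm(S^*)=-z_\mp(S)$.
\end{enumerate}
\end{lem}

We use the following consequence of the roughness of exponential dichotomies \cite{Cop}. Let a continuous matrix $M(x)$ tend at one end of $\R$ to a matrix with real nonzero eigenvalues. Then every solution of $Y_x=M(x)Y$ that is bounded at that end decays exponentially there. If the end is $-\infty$ and all eigenvalues are positive, every solution decays exponentially there.

In the variables $(a,uh)$, system \eqref{ric} has continuous coefficients that converge at $\pm\infty$, by \eqref{al}. The Jacobian of the limit system at $(\gamma,1-\gamma^2)$ is
\begin{equation}\label{jac}
-\begin{pmatrix}2\gamma&1\\1-\gamma^2&\gamma\end{pmatrix}.
\end{equation}
Its eigenvalues are the other two roots of the cubic minus $\gamma$.

\medskip
\noindent{\bf Proof of Lemma \ref{cone}:} By reflection it suffices to consider $z>0$.

\emph{Step 1: the minimal solution.} Call $(a,h)$ a supersolution if $a\ge-1$, $h\ge0$, and \eqref{ric} holds with $\ge$ in place of $=$. For $h\ge0$ the system is cooperative as $x$ decreases, so it preserves the componentwise order in that direction. The solution on $x\le R$ with value $(-1,0)$ at $R$ therefore stays above $(-1,0)$, increases with $R$, and lies below every supersolution. If a supersolution exists on $\R$, these solutions converge to a regular solution $(a^-,h^-)$ that lies below all regular solutions.

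A regular solution at $z'>z$ is a supersolution at $z$. Also, the pair
\[
a=\gamma_0,\qquad h=z\int_x^\infty n(\xi)e^{\gamma_0(\xi-x)}d\xi
\]
is a supersolution wherever $mh\le2/3$. This holds on $\R$ for small $z$. It holds near $+\infty$ for all $z<z_c$, since $mh\to\sqrt3z$.

So the $z>0$ that admit a regular solution form an interval $(0,z_+]$. The right end is included by Lemma \ref{apriori} and the Arzel\`a-Ascoli theorem, and $z_+\le z_c$ by Proposition \ref{local}(ii). For $z<z_c$ we also get $a^-\le\gamma_0$ near $+\infty$, so $a^-(+\infty)=\gamma^-$.

\emph{Step 2: reduction of order.} Let $\varphi^-$ correspond to $(a^-,h^-)$. Write a wave function at $z'$ as $\varphi=\omega\varphi^-$, $g=(h^-\omega+P_2)\varphi^-$, and put $P_1=\omega_x$. Then \eqref{lx} is equivalent to
\begin{equation}\label{P}
-P_{1,x}=2a^-P_1+mP_2,\qquad -P_{2,x}=h^-P_1+a^-P_2+(z'-z)n\omega .
\end{equation}
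If $\varphi$ is regular, then $P=\omega\,(a-a^-,h-h^-)$.

Let $z'=z$. The quadrant $P_1,P_2\ge0$ is invariant for decreasing $x$, and the quadrant $P_1\ge0\ge P_2$ for increasing $x$. Taking limits of normalized solutions, we obtain a solution with $P_1,P_2>0$ on $\R$ and one with $P_1>0>P_2$ on $\R$. For the latter, substitution shows that $(\varphi^-)^2(-P_2,zP_1)$ is a regular wave function of $S^*$ at $-z$. Reflecting, and exchanging $S$ with $S^*$, gives (iii).

\emph{Step 3: the second solution.} Let $z<z_c$ and consider the condition
\[
(*)\qquad\text{\eqref{P} with $z'=z$ has a positive solution with }\int_{-\infty}^0P_1\,dx<\infty .
\]
It holds if $z<z_+$. Indeed, a regular wave function at $z'>z$ gives a positive solution $\hat P$ of \eqref{P} with $\hat\omega>0$. By comparison, any positive solution $P$ of the homogeneous system is bounded by a multiple of $\hat P$ for $x\le0$, and $\int_{-\infty}^0\hat P_1\le\hat\omega(0)$. Condition $(*)$ also holds if some regular wave function at $z$ is not proportional to $\varphi^-$, because its $P$ is positive and $\omega>0$.

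Assume $(*)$. The choice $\omega=\int_{-\infty}^xP_1$ gives a regular $\varphi^+=\omega\varphi^-$ with $a^+>a^-$ and $h^+>h^-$. We have $\omega(-\infty)=0$. Also $\omega(+\infty)=\infty$, since otherwise $L\varphi^--\varphi^+$ would be regular for large $L$ and would violate minimality. Thus $\int(a^+-a^-)dx$ diverges at both ends. If $a^+$ and $a^-$ had the same limit at one end, their difference would decay exponentially there, by \eqref{jac}. So the types are as stated in (i).

The wave function with $V(0)=(1,1,0)$ has $g\le0$ and $\varphi\ge e^x$ for $x\ge0$. Hence the wave functions with $\varphi=o(e^x)$ at $+\infty$ form exactly the span of $\varphi^\pm$. All remaining assertions of (i) follow from this and from the limits of $\omega$.

Under $(*)$, the functions $a^+-a^-$ and $m(h^+-h^-)$ are positive and have positive limits. The midpoint $(\bar a,\bar h)$ of the two solutions satisfies
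\begin{equation}\label{mid}
\begin{aligned}
-\bar a_x&=\bar a^2-1+m\bar h+\tfrac14(a^+-a^-)^2,\\
-\bar h_x&=zn+\bar a\bar h+\tfrac14(a^+-a^-)(h^+-h^-).
\end{aligned}
\end{equation}
Since $mn$ is bounded, it is a supersolution at some $z'>z$. So $(*)$ implies $z<z_+$.

If $z=z_+<z_c$, then $(*)$ fails, and $\varphi^-$ is the only regular wave function. Suppose that $a^-(-\infty)=\gamma^-$. Both eigenvalues of \eqref{jac} are positive at $\gamma^-$, so $(P_1,uP_2)$ would decay exponentially at $-\infty$, and $(*)$ would hold. Hence $a^-(-\infty)=\gamma^+$, which proves (ii). \hfill$\square$

\medskip
Thus $z_\pm$ is the eigenvalue nearest to $0$ on its side, or $\pm z_c$ if there is none. From now on we normalize $\varphi^\pm=1$ at $x=t=0$.

\begin{thm}\label{one}
Let $z_-(S)<z<z_+(S)$, $z\ne0$ and $s\in\R$. The BT generated by $\varphi^-+e^s\varphi^+$ raises the energy by $e(z)$ and adds $z$ to the set of eigenvalues, which is otherwise unchanged. The number $z$ is a threshold of $\tilde S$.

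Conversely, if a finite-energy solution $\tilde S$ has a threshold $z$ with $|z|<z_c$, then it arises in this way from exactly one pair $(S,s)$.
\end{thm}

\noindent{\bf Proof:} The generating wave function has type $(\gamma^-,\gamma^+)$, so Proposition \ref{local} gives the energy and shows that eigenvalues $\zeta\ne z$ are unchanged. Since $\gamma^\pm(-z)=-\gamma^\mp(z)$, the pair $(-a,c/h)$ has type $(\gamma^+,\gamma^-)$ at $-z$. This type occurs only at a threshold, by Lemma \ref{cone}. So $-z$ is a threshold of $\tilde S^*$, and $z$ is one of $\tilde S$.

Conversely, $\tilde S^*$ has exactly one regular pair at $-z$, and it has type $(\gamma^+,\gamma^-)$. By Proposition \ref{local}(iii), this pair corresponds to exactly one solution $S$ together with a regular pair of type $(\gamma^-,\gamma^+)$ at $z$. By Lemma \ref{cone}, $z_-(S)<z<z_+(S)$, and the pair comes from $\varphi^-+e^s\varphi^+$ for a unique $s$. \hfill$\square$

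\section{$N$-B\"acklund transformation of the Geng-Xue system}

Let $S$ be a finite-energy solution. Take distinct nonzero $z_1,\dots,z_N$ in $(z_-(S),z_+(S))$ and $s\in\R^N$. With $\varphi_j^\pm$ as in Lemma \ref{cone} at $z_j$, put
\begin{equation}\label{sign}
(\varphi_j,g_j)=(\varphi_j^-,g_j^-)+(-1)^{k_j}e^{s_j}(\varphi_j^+,g_j^+),\qquad
k_j=\#\{i:\ z_i/z_j>1\}.
\end{equation}
Let $\Omega_j=g_j+z_j(v\varphi_{j,x}-v_x\varphi_j)$. Define four $N\times N$ determinants, whose $j$-th rows consist of the first $N$ terms of the following sequences:
\[
\begin{array}{ll}
A_N:&\varphi_{j,x},\ g_j,\ z_j\varphi_j,\ z_j\varphi_{j,x},\ z_jg_j,\ z_j^2\varphi_j,\ \dots\\[2pt]
B_N:&\varphi_j,\ g_j,\ z_j\varphi_j,\ z_j\varphi_{j,x},\ z_jg_j,\ z_j^2\varphi_j,\ \dots\\[2pt]
C_N:&\varphi_j,\ \varphi_{j,x},\ z_j\varphi_j,\ z_j\varphi_{j,x},\ z_jg_j,\ z_j^2\varphi_j,\ \dots\\[2pt]
D_N:&\Omega_j,\ z_jg_j,\ z_j^2\varphi_j,\ z_j^2\varphi_{j,x},\ z_j^2g_j,\ z_j^3\varphi_j,\ \dots
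\end{array}
\]
The one exception is $C_1=0$. Put $Z=z_1\cdots z_N$.

\begin{thm}\label{NBT}
The function $A_N^2-B_N^2$ has no zero in $\R^2$, and
\begin{equation}\label{closed}
\begin{aligned}
&x_{[N]}=x-\frac12\ln\left|\frac{A_N+B_N}{A_N-B_N}\right|,\qquad t_{[N]}=t,\\
&u_{[N]}=\frac{|uA_N-u_xB_N+C_N|}{|Z|\sqrt{|A_N^2-B_N^2|}},\qquad
v_{[N]}=\frac{|D_N|}{\sqrt{|A_N^2-B_N^2|}}
\end{aligned}
\end{equation}
defines a global finite-energy solution $S_{[N]}$. For each $t$, the map $x\mapsto x_{[N]}$ is an increasing diffeomorphism of $\R$. The eigenvalues of $S_{[N]}$ are those of $S$ together with $z_1,\dots,z_N$, and
\begin{equation}\label{energy}
E(S_{[N]})=E(S)+\sum_{j=1}^Ne(z_j).
\end{equation}
\end{thm}

The formula for $x_{[N]}$ is that of \cite{WuLi}. The other two replace the recursion given there.

\medskip
\noindent{\bf Proof:} The formulas do not depend on the numbering. List the negative $z_j$ first and then the positive ones, each group by decreasing modulus.

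\emph{Step 1: every step is regular.} We apply Theorem \ref{one} at $z_1,\dots,z_N$ in turn. With this order, $z_j$ lies strictly between the thresholds of all solutions reached before step $j$.

For $i<j$, step $i$ preserves growth rates at $z_j$, by Proposition \ref{local}(i). By Lemma \ref{cone}(i), it sends each of $\varphi_j^\pm$ to a multiple of the corresponding function of the new solution. Letting $x\to+\infty$ in \eqref{dt} shows that the multiplier has the sign of $\gamma^\pm(z_j)-\gamma^+(z_i)$. These two signs differ exactly when $z_i/z_j>1$.

After $j-1$ steps, \eqref{sign} has therefore become a nonzero multiple of $\varphi^-+e^{s_j'}\varphi^+$, where $s_j'-s_j$ does not depend on $s_j$. We use it to generate step $j$. It remains to prove the formulas.

\emph{Step 2: the transformed wave function.} For a wave function at $\zeta$ put
\[
F(0)=\varphi,\qquad F(1)=\varphi+\varphi_x,\qquad F(2)=g,\qquad F(k+3)=\zeta F(k),
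\]
and write $F_j$ for the sequence of \eqref{sign}. By \eqref{dt} and \eqref{der}, one step acts as
\[
\begin{gathered}
\tilde F(0)=-e^{x-\tx}F(0)+c^{-1}F(1),\qquad
\tilde F(1)=e^{\tx-x}F(1)-ch^{-1}F(2),\\
\tilde F(2)=zF(2)-hF(3).
\end{gathered}
\]
Hence $F_{[N]}(k)$ is a combination of $F(k),\dots,F(k+N)$, with coefficients independent of $\zeta$ and of the wave function. The coefficient $\ell_k$ of $F(k)$ has period 3 in $k$, and
\[
\ell_0=(-1)^Ne^{x-x_{[N]}},\qquad\ell_1=e^{x_{[N]}-x},\qquad\ell_2=Z .
\]
The combination vanishes on each $F_j$, because step $j$ annihilates its generator. Let $\Delta_k$ be the determinant with rows $(F_j(k),\dots,F_j(k+N-1))$. Cramer's rule gives
\begin{equation}\label{cramer}
F_{[N]}(k)=\frac{\ell_k}{\Delta_{k+1}}
\begin{vmatrix}F(k)&\cdots&F(k+N)\\F_1(k)&\cdots&F_1(k+N)\\\vdots&&\vdots\\F_N(k)&\cdots&F_N(k+N)\end{vmatrix}.
\end{equation}
Here no $\Delta_k$ vanishes, by induction on $N$. Indeed, \eqref{cramer} of order $N-1$, applied to $F_N$, has $\pm\Delta_k$ as its determinant. Its left side is nonzero, because $\varphi$, $\varphi+\varphi_x$ and $g$ are positive for a regular wave function.

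\emph{Step 3: $x_{[N]}$ and $u_{[N]}$.} For $k=0$, the minors of the first three entries of the top row in \eqref{cramer} are $\Delta_1=A_N+B_N$, $B_N$ and $C_N$. At $\zeta=0$, one step sends $(\varphi,g)=(e^x,0)$ to $(e^{\tx},0)$, and $(u,1)$ to $z(\tilde u,1)$. Inserting these two solutions of \eqref{lx} in \eqref{cramer} gives
\[
e^{2(x_{[N]}-x)}=(-1)^N\frac{A_N-B_N}{A_N+B_N},\qquad
Zu_{[N]}=\ell_0\,\frac{uA_N-u_xB_N+C_N}{A_N+B_N}.
\]
In particular $A_N^2\ne B_N^2$.

\emph{Step 4: $v_{[N]}$.} Put
\[
\Omega=g+\zeta(v\varphi_x-v_x\varphi)=F(2)-(v+v_x)F(3)+vF(4).
\]
From \eqref{der} we get $\tilde\Omega=z\Omega-c\tilde vh^{-1}F(5)$. So $\Omega_{[N]}$ equals $Z\Omega$ plus a combination of $F(5),\dots,F(N+4)$, and it vanishes on each $F_j$. By Cramer's rule, the coefficient of $F(N+4)$ is $(-1)^NZD_N/\Delta_5$.

On the other hand, in $\Omega_{[N]}$ the term $F(N+4)$ comes only from $v_{[N]}F_{[N]}(4)$. By \eqref{cramer}, its coefficient is $(-1)^Nv_{[N]}\ell_1\Delta_1/\Delta_2$. The two coefficients agree, since at a fixed point the $F(k)$ are linearly independent polynomials in $(\varphi,\varphi_x,g,\zeta)$. As $\Delta_5=Z\Delta_2$, we obtain
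\[
v_{[N]}=e^{x-x_{[N]}}D_N/(A_N+B_N).
\]
Since $u_{[N]},v_{[N]}>0$, this proves \eqref{closed}. \hfill$\square$

\medskip
The next result shows that the sign rule \eqref{sign} loses no finite-energy solution.

\begin{thm}\label{onto}
Let $S'$ be a finite-energy solution and $0<\zeta<z_c$. Then $S'$ has finitely many eigenvalues $z_1,\dots,z_N$ in $[-\zeta,\zeta]$, with $N\le E(S')/e(\zeta)$. There is exactly one pair $(S,s)$, with $s\in\R^N$ and $S$ a finite-energy solution without eigenvalues in $[-\zeta,\zeta]$, such that $S'=S_{[N]}$.
\end{thm}

\noindent{\bf Proof:} While $z_+\le\zeta$, remove this eigenvalue by the converse part of Theorem \ref{one}. Then do the same while $z_-\ge-\zeta$. Each removal lowers the energy by at least $e(\zeta)$, so the process stops. It removes precisely the eigenvalues in $[-\zeta,\zeta]$, in the reverse of the order used in Theorem \ref{NBT}. Each removal is unique, and the correspondence between $s_j$ and $s_j'$ in Step 1 of that proof is bijective. \hfill$\square$

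\section{Multi-kink solutions and their stability}

\subsection{Multi-kinks}

The states of zero energy are the constants with $mn=1$. Up to the symmetry $(m,n)\to(km,n/k)$, $k>0$, which commutes with the BT, we may take $m=n=1$. Then $z_\pm=\pm z_c$. Up to an irrelevant factor, \eqref{sign} becomes
\[
(\varphi_j,\varphi_{j,x},g_j)=\big(1,\gamma_j^-,1-(\gamma_j^-)^2\big)
+(-1)^{k_j}e^{(\gamma_j^+-\gamma_j^-)(x-\xi_j)}\big(1,\gamma_j^+,1-(\gamma_j^+)^2\big).
\]
We denote the resulting state \eqref{closed} by $Q_z[\xi]$, where now $z=(z_1,\dots,z_N)$ and $\xi\in\R^N$. By \eqref{lt}, the positions in the corresponding solution move with the speeds
\[
\dot\xi_j=\sigma(z_j),\qquad \sigma=\frac{(\gamma^*)^2}{(\gamma^*)^2-1}>4 .
\]
Theorem \ref{NBT} shows that these $N$-kinks are smooth for all distinct $z_j$ with $0<|z_j|<z_c$.

\medskip
\noindent{\bf Example:} For $N=2$, rule \eqref{sign} selects the tanh-tanh solutions of \cite{WuLi} when $z_1z_2<0$ and the tanh-coth solutions when $z_1z_2>0$. The case $z_2=-z_1$, where the speeds agree, is their bell-shaped soliton.

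\medskip
Theorem \ref{onto} and \eqref{energy} give at once the following bound.

\begin{cor}\label{trace}
If $z_1,\dots,z_N$ are distinct eigenvalues of a state $S$, then
\[
\sum_{j=1}^Ne(z_j)\le E(S).
\]
Equality holds if and only if $S=Q_z[\xi]$ for some $\xi$, up to the scaling $(m,n)\to(km,n/k)$.
\end{cor}

\subsection{Stability}

For a weight $\rho\ge0$ and states $S,\hat S$, put
\[
d_\rho(S,\hat S)=\|\rho\ln(q/\hat q)\|+\|\rho(\mu-\hat\mu)\|+\|\rho(\nu-\hat\nu)\|,\qquad d=d_1 .
\]
The distance $d$ ignores only the scaling symmetry. Small $H^1$ perturbations of the momenta of a multi-kink are small in $d$.

\begin{thm}\label{stab}
Let $Q=Q_z[\xi^0]$ be an $N$-kink and $4<\sigma_0<\min_j\sigma(z_j)$. For every $\eta>0$ there is $\delta>0$ with the following property. If $S$ is a finite-energy solution with $d(S(0),Q)<\delta$, then there are $z'$ with $|z'-z|<\eta$ and $C^1$ functions $\xi_j(t)$ such that
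\begin{equation}\label{orb}
\sup_{t\in\R}d\big(S(t),Q_{z'}[\xi(t)]\big)^2\le K\Big(E(S)-\sum_je(z_j')\Big)<\eta .
\end{equation}
Moreover, as $t\to+\infty$,
\begin{equation}\label{asy}
\dot\xi_j(t)\to\sigma(z_j'),\qquad
d_{\mathbf 1_{\{x>\sigma_0t\}}}\big(S(t),Q_{z'}[\xi(t)]\big)\to0 .
\end{equation}
\end{thm}

The proof rests on three lemmas.

\begin{lem}\label{cont}
If $d(S_i,S)\to0$, then every eigenvalue of $S$ is a limit of eigenvalues of $S_i$.
\end{lem}

\noindent{\bf Proof:} Rescale so that $m_i(0)=m(0)$. Then $S_i\to S$ locally uniformly, $q_i\to q$ uniformly, and $E(S_i)\to E(S)$. By Lemma \ref{apriori} and the Arzel\`a-Ascoli theorem, $\limsup z_+(S_i)\le z_+(S)$.

For $0<z<z_+(S)$ take the midpoint in \eqref{mid}. Let $l_i$ be the mollification of $\ln(m/m_i)$ with a fixed kernel. Both $l_i-\ln(m/m_i)$ and $l_{i,x}$ tend to zero uniformly. By the positive terms in \eqref{mid}, $(\bar a,e^{l_i}\bar h)$ is a supersolution for $S_i$ when $i$ is large. Hence $z_+(S_i)\to z_+(S)$.

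Suppose $z_+(S)<z_c$, and let $R$ denote the removal of $z_+$. The regular pair that generates this removal is unique. So the pairs for $S_i$ converge locally uniformly to the pair for $S$, and $RS_i\to RS$ locally uniformly. Also
\[
E(RS_i)=E(S_i)-e(z_+(S_i))\to E(RS).
\]
By \eqref{eps}, the energy is the sum of the squared norms of $(q-1)/\sqrt q$, $(q^{-1/2})_x$ and $(\mu-\nu)/\sqrt{12q}$. Along $RS_i$ these functions converge weakly in $L^2$, and hence strongly, because the energies converge. Thus $d(RS_i,RS)\to0$.

Finitely many repetitions reach any given positive eigenvalue. Negative eigenvalues are handled by reflection. \hfill$\square$

\begin{lem}\label{lip}
Let $z$ range over a compact set of $N$-tuples of distinct nonzero numbers in $(-z_c,z_c)$. There are $\delta_0,\kappa_0,K>0$ such that the following holds whenever $E(S)\le\delta_0$. All $z_j$ lie in $(z_-(S),z_+(S))$. For every $s$, each $\theta_j=s_j+\ln(\varphi_j^+/\varphi_j^-)$ has a single zero $\xi_j$, and
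\[
d_\rho\big(S_{[N]},Q_z[\xi]\big)\le K\|\rho f\|
\]
for every bounded $\rho>0$ with $|\rho_x|\le\kappa_0\rho$. Here $f$ belongs to the seed $S$.
\end{lem}

\noindent{\bf Proof:} For $\gamma=\gamma_j^\pm$, put $(a,H)=(\gamma,1-\gamma^2)+Y$ in \eqref{aH}. This gives
\[
Y=\mathcal G*\big(-Y_1^2,\ \mu H-z_j(q^3-1)-Y_1Y_2\big),
\]
where $\mathcal G$ is the exponentially decaying Green matrix of \eqref{jac}. For small $\delta_0$ the right side is a contraction of a small ball in $H^1$. Its fixed point is regular and has type $(\gamma,\gamma)$. By Lemma \ref{cone}, $z_j$ lies strictly between the thresholds, and we have found $\varphi_j^\pm$. From now on $Y$ collects these $2N$ fixed points. For small $\kappa_0$, Young's inequality gives
\begin{equation}\label{Y}
\|\rho Y\|_{H^1}\le K\|\rho f\| .
\end{equation}

Now $\theta_{j,x}=a_j^+-a_j^-\ge\kappa$, so $\theta_j$ has a single zero $\xi_j$. Put $\theta_j^0=(\gamma_j^+-\gamma_j^-)(x-\xi_j)$ and
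\[
p_j=(1+e^{-\theta_j})^{-1},\qquad p_j^0=(1+e^{-\theta^0_j})^{-1}.
\]
Then
\[
|p_j-p_j^0|+|(p_j-p_j^0)_x|\le Ke^{-\kappa|x-\xi_j|}\Big(|Y(x)|+\Big|\int_{\xi_j}^x|Y|\Big|\Big).
\]
For $\kappa_0<\kappa/2$, the Cauchy-Schwarz inequality gives $\|\rho(p-p^0)\|_{H^1}\le K\|\rho f\|$.

The vector $V$ of \eqref{sign} is proportional to
\[
(1-p_j)(1,a_j^-,H_j^-)+(-1)^{k_j}p_j(1,a_j^+,H_j^+).
\]
By \eqref{bt}, \eqref{dt}, \eqref{ratios} and \eqref{der}, each step is a pointwise function of $q$ and of these vectors. Hence, as functions of $x$,
\[
\Xi:=\big(x_{[N]}-x,\ \ln(m_{[N]}/m),\ \ln(q_{[N]}/q)\big)=\mathcal F(p,Y,\ln q),
\]
where $\mathcal F$ is smooth wherever each step has $\varphi\ne0$, $|a|<1$ and $H>0$.

For the constant seed every $p\in(0,1)^N$ occurs. By Lemma \ref{apriori} and Proposition \ref{local}(i), the three conditions then hold with margins independent of $p$. So $\mathcal F$ is smooth near the compact set $[0,1]^N\times\{0\}\times\{0\}$. The multi-kink $Q_z[\xi]$ corresponds to $\Xi^0=\mathcal F(p^0,0,0)$. Since $p^0_x$ is bounded, we get
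\[
\|\rho(\Xi-\Xi^0)\|_{H^1}\le K\|\rho f\| .
\]

It remains to compare the two states at the same point. Let $\Lambda$ stand for $\ln m$ or $\ln q$, let $\Xi_\Lambda$ be the matching component of $\Xi$, and put $x^0=x+\Xi_1^0$. Then
\[
(\Lambda_{[N]}-\Lambda_Q)(x_{[N]})=\Lambda(x)+(\Xi_\Lambda-\Xi^0_\Lambda)(x)+\Lambda_Q(x^0)-\Lambda_Q(x_{[N]}).
\]
The first two derivatives of $\Lambda_Q$ are bounded uniformly in $\xi$, since $\mathcal F$ is smooth and $x^0_x\ge\kappa$. So the last difference and its $x$-derivative are bounded by $K(|\Xi-\Xi^0|+|(\Xi-\Xi^0)_x|)$. Finally, $x\mapsto x_{[N]}$ is uniformly bi-Lipschitz, $x_{[N]}-x$ is bounded, and $\nu=3(\ln q)_x-\mu$. The lemma follows. \hfill$\square$

\begin{lem}\label{decay}
For each $\sigma_1>4$, every solution of sufficiently small energy satisfies $\int_{\sigma_1t}^\infty f^2dx\to0$ as $t\to+\infty$.
\end{lem}

This is proved in the appendix.

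\medskip
\noindent{\bf Proof of Theorem \ref{stab}:} Fix $\zeta$ with $\max|z_j|<\zeta<z_c$. By Lemma \ref{cont}, $S$ has eigenvalues $z_j'$ that tend to $z_j$ as $\delta\to0$. Also $E(S)\to E(Q)=\sum e(z_j)$, so $E(S)-\sum e(z_j')\to0$.

A further eigenvalue in $[-\zeta,\zeta]$ would cost at least $e(\zeta)$, by Corollary \ref{trace}. So there is none for small $\delta$. By Theorem \ref{onto}, $S$ is the $N$-BT at $z'$ of a seed of energy $E(S)-\sum e(z_j')$. This energy is conserved. Lemma \ref{lip} with $\rho=1$, applied at each time, gives \eqref{orb}.

In the rest of the proof, $f,u,v,\alpha,\beta$ belong to the seed. Take $\rho_t=\min(1,e^{\kappa_0(x-\sigma_0t)})$. Lemma \ref{decay} with $4<\sigma_1<\sigma_0$ gives $\|\rho_tf(t)\|\to0$. The second limit in \eqref{asy} now follows from Lemma \ref{lip}.

By \eqref{lt}, $\theta_{j,\tau}=-\alpha(H_j^+-H_j^-)/z_j'$. Therefore
\[
\dot\xi_j=uv+\frac{\alpha\,(H_j^+-H_j^-)}{z_j'\,(a_j^+-a_j^-)}\quad\text{at }x=\xi_j(t).
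\]
For the constant seed the right side equals $1+\gamma^*(z_j')/z_j'=\sigma(z_j')$. By \eqref{al} and \eqref{Y}, it differs from this value by at most $K\|f\|$, so $\xi_j(t)>\sigma_0t$ for large $t$. At such points the same estimates bound the difference by $K\|\rho_tf\|$, which tends to zero. \hfill$\square$

\medskip
\noindent{\bf Remark:} No separation of the kinks is assumed, and their speeds may coincide. A bell-shaped soliton is therefore stable within the family of 2-kinks. After a perturbation, its two halves may have slightly different speeds. Convergence is claimed only in $x>\sigma_0t$, since linear waves on the background travel at speeds up to $4$.

\section{Appendix: proofs of Proposition \ref{flow} and Lemma \ref{decay}}

\noindent{\bf Proof of Proposition \ref{flow}:} In the variables $dy=q\,dx-uvq\,dt$, $\tau=t$, system \eqref{gx} reads
\begin{equation}\label{ode}
(\ln m)_\tau=-3q^3\alpha_1\beta,\qquad(\ln n)_\tau=-3q^3\alpha\beta_1,
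\end{equation}
together with $x_\tau=uv=q^3\alpha\beta$ and $x_y=1/q$. The functions $\alpha_\pm=\alpha\pm\alpha_1$ are the bounded solutions of
\[
\partial_y\alpha_\pm=\pm(\alpha_\pm-1)/q-(\ln m)_y\alpha_\pm .
\]
They are obtained by integration from $\pm\infty$ against a kernel bounded by $Ke^{-\kappa|y-y'|}$. The same kernel applies to $\alpha_\pm-1$ and to the difference of two such solutions. Hence $\alpha_\pm-1\in H^1$ depends on $(\ln q,(\ln m)_y)\in H^1\times L^2$ in a Lipschitz way on bounded sets. The same is true for $\beta\pm\beta_1$ with $n$ in place of $m$.

So \eqref{ode} is an ODE in $H^1\times H^1$ for the increments of $\ln m$ and $\ln n$. Its right side is locally Lipschitz and is bounded in terms of $E$. It implies $(1/q)_\tau=(uv)_y$, so the relation $x_y=1/q$ persists, and we obtain a local solution of \eqref{gx}. Conversely, any finite-energy solution solves this ODE along the characteristics of the Lipschitz field $uv$. This gives uniqueness.

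Put $M_1=(\ln m)_y$, $M_2=(\ln n)_y$ and $W=uv+u_xv_x$. Then $M_{1,\tau}=-3(W-mv)/q$ and $M_{2,\tau}=-3(W-nu)/q$. Using $W_x=2(uv)_x-mv_x-nu_x$, we find
\[
\begin{aligned}
\tfrac19(M_1^2-M_1M_2+M_2^2)_\tau&=(1/q)_yW+(m/q)_yv+(n/q)_yu\\
&=\Big(\frac{W+mv+nu}{q}\Big)_y-\frac{2(uv)_y}{q}.
\end{aligned}
\]
Adding $((q^{-1}-1)^2)_\tau=2(q^{-1}-1)(uv)_y$ gives $(\varepsilon/q)_\tau=J_y$, which is \eqref{flux}. Since $J(\pm\infty)=1$, the energy is constant, and the solution is global. \hfill$\square$

\medskip
\noindent{\bf Proof of Lemma \ref{decay}:} Fix $4<\sigma_2<\sigma_1$ and a small $b>0$. Put
\[
\chi=\tfrac12\big(1+\tanh b(x-\sigma_2t-x_0)\big),\qquad\omega=\sqrt{\chi_x},
\]
so that $|\omega_x|\le b\,\omega$. By \eqref{flux},
\begin{equation}\label{mono}
\frac d{dt}\int\chi\varepsilon\,dx=\int\omega^2\big((uv-\sigma_2)\varepsilon+1-J\big)dx .
\end{equation}
With $\bar q=q-1$, $\bar\alpha=\alpha-1$ and $\bar\beta=\beta-1$, expansion of $J$ gives
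\[
1-J=3\bar q^2+2\bar q(\bar\alpha+\bar\beta)+\bar\alpha\bar\beta-\alpha_1\beta_1+\text{terms of degree at least 3}.
\]
Let $\epsilon=b+\sqrt E$. By \eqref{al}, up to errors of $L^2$ norm at most $K\epsilon\|\omega f\|$,
\[
\omega\bar\alpha\approx G_x*(\omega\mu),\qquad
\omega\alpha_1\approx G*(\omega\mu),\qquad
3(\omega\bar q)_x\approx\omega(\mu+\nu),
\]
and likewise for $\bar\beta,\beta_1,\nu$. Hence, up to $K\epsilon\|\omega f\|^2$,
\[
\int\omega^2(1-J)\approx3\|\omega\bar q\|^2+6\langle\omega\bar q,G_x*(\omega\bar q)_x\rangle+\langle T(\omega\mu),\omega\nu\rangle ,
\]
where $T$ is the Fourier multiplier $(k^2-1)/(1+k^2)^2$.

The middle term is nonpositive. The symbol of $T$ lies in $[-1,\frac18]$, so $\|T+\frac13\|\le\frac23$, and the last term is at most $\frac13\int\omega^2(\mu^2-\mu\nu+\nu^2)$. Comparing with \eqref{eps}, we get
\[
\int\omega^2(1-J)\le(3+K\epsilon)\int\omega^2\varepsilon .
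\]
Since $uv\le1+K\epsilon$, the right side of \eqref{mono} is nonpositive for small $b$ and $E$.

Given $t_1>0$, choose $x_0=(\sigma_1-\sigma_2)t_1$. Then
\[
\int_{\sigma_1t_1}^\infty\varepsilon(x,t_1)\,dx\le\int\big(1+\tanh b(x-x_0)\big)\varepsilon(x,0)\,dx .
\]
The right side tends to zero as $t_1\to\infty$, and $f^2\le K\varepsilon$. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{CH} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, Phys. Rev. Lett. {\bf 71} (1993) 1661-1664.
\bibitem{GX} X. Geng and B. Xue, An extension of integrable peakon equations with cubic nonlinearity, Nonlinearity {\bf 22} (2009) 1847-1856.
\bibitem{LiNiu} N. Li and X. Niu, A reciprocal transformation for the Geng-Xue equation, J. Math. Phys. {\bf 55} (2014) 053505.
\bibitem{LS} H. Lundmark and J. Szmigielski, An inverse spectral problem related to the Geng-Xue two-component peakon equation, Mem. Amer. Math. Soc. {\bf 244} (2016).
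\bibitem{LHW} Z. Li, Y. Hu and X. Wu, Local well-posedness and global existence for a multi-component Novikov equation, arXiv:1911.11510.
\bibitem{LY} S. Liu and Z. Yin, Blow-up, critical norm inflation, and global well-posedness for the Geng-Xue system, arXiv:2610.34267.
\bibitem{RS} A. G. Rasin and J. Schiff, B\"acklund transformations for the Camassa-Holm equation, J. Nonlinear Sci. {\bf 27} (2017) 45-69.
\bibitem{MW} H. Mao and G. Wang, B\"acklund transformations for the Degasperis-Procesi equation, Theor. Math. Phys. {\bf 203} (2020) 747-760.
\bibitem{Mao} H. Mao, Novikov equation: B\"acklund transformation and applications, Theor. Math. Phys. {\bf 206} (2021) 163-173.
\bibitem{LiLiu} N. Li and Q. P. Liu, Smooth multisoliton solutions of a 2-component peakon system with cubic nonlinearity, SIGMA {\bf 18} (2022) 066.
\bibitem{WuLi} L. Wu and N. Li, B\"acklund transformation of the Geng-Xue system, arXiv:2301.02495.
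\bibitem{CLLW} R. M. Chen, Y. Lan, Y. Liu and Z. Wang, Asymptotic stability of smooth solitons and multi-solitons for the Camassa-Holm equation, arXiv:2601.17793.
\bibitem{EJL} B. Ehrman, M. A. Johnson and S. Lafortune, Orbital stability of smooth solitary waves for the Novikov equation, arXiv:2403.10685.
\bibitem{DL} X. Deng and S. Lafortune, Orbital stability of smooth solitary waves for the Novikov equation: an analytic proof, arXiv:2612.26427.
\bibitem{Crum} M. M. Crum, Associated Sturm-Liouville systems, Quart. J. Math. {\bf 6} (1955) 121-127.
\bibitem{DT} P. Deift and E. Trubowitz, Inverse scattering on the line, Comm. Pure Appl. Math. {\bf 32} (1979) 121-251.
\bibitem{BL} R. Benguria and M. Loss, A simple proof of a theorem of Laptev and Weidl, Math. Res. Lett. {\bf 7} (2000) 195-203.
\bibitem{VS} A. P. Veselov and A. B. Shabat, Dressing chains and the spectral theory of the Schr\"odinger operator, Funct. Anal. Appl. {\bf 27} (1993) 81-96.
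\bibitem{MP} T. Mizumachi and D. Pelinovsky, B\"acklund transformation and $L^2$-stability of NLS solitons, Int. Math. Res. Not. (2012) 2034-2067.
\bibitem{KT} H. Koch and D. Tataru, Multisolitons for the cubic NLS in 1-d and their stability, Publ. Math. IH\'ES {\bf 140} (2024) 155-270.
\bibitem{MM} Y. Martel and F. Merle, Asymptotic stability of solitons for subcritical generalized KdV equations, Arch. Ration. Mech. Anal. {\bf 157} (2001) 219-254.
\bibitem{Cop} W. A. Coppel, Dichotomies in Stability Theory, Lecture Notes in Mathematics {\bf 629}, Springer, Berlin, 1978.
\end{thebibliography}
\end{document}
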